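# Optimal cooling rates in the third law of thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a quantum system can be cooled towards absolute zero by unitary dynamics with a bath at fixed temperature. If the cooling machine touches the bath through a finite contact, the temperature after time $t$ is at least $c/t$, whatever the size and driving of the machine. For harmonic baths with integrable correlations, including thermal radiation, this rate is attained at every nonzero coupling strength. The previous bound for radiation was $c/t^{7}$. If the whole of a lattice bath can be controlled, we obtain exact asymptotics. After $n$ layers of nearest-neighbour gates, the least excited population of a site is $\exp(-(p+o(1))|B_n|)$, where $B_n$ is the light cone and $p$ is the pressure relative to infinite temperature. This holds for every translation-invariant finite-range interaction, in every dimension and at every positive temperature.

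*Keywords:* unattainability principle, open quantum system, algorithmic cooling, Gibbs state, Dyson series

## 1. Introduction

Quantum computation, precision measurement and the study of many-body phases all require low temperatures, so it is natural to ask how low a temperature can be reached in a given time. Nernst's unattainability principle asserts that reaching absolute zero takes infinite time, but it gives no rate of approach; see [1] for a review. The same question governs how reliably a bit can be erased.

The difficulty is that a bound must cover all protocols, and that it concerns an exponentially small quantity. A qubit with gap $\Delta$ at temperature $T_{\rm f}$ is excited with probability about $e^{-\Delta/T_{\rm f}}$. The error of a weak-coupling or Markov approximation can be much larger than this.

One line of work nevertheless starts from a master equation. Refrigerator models have been used both to support and to challenge the principle [2, 3]. Van Vu and Saito [4] obtained a general trade-off between time, cost and error for jump and Lindblad dynamics, together with a bound on the dissipative cost for finite baths. A second line allows an arbitrary unitary and leaves time aside. The error is then bounded through the total bandwidth of a finite bath [5, 6, 7]. For independent resource systems, the optimal exponent per system is a reversed relative entropy [5, 8], which Wilming and Gallego call the *vacancy* [9]. They asked whether it also governs the other resources that diverge near absolute zero.

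For microscopic dynamics, the general bound in terms of time is due to Masanes and Oppenheim [10]. They assume that a machine running for time $t$ explores a volume $O(t^d)$ and exchanges work $O(t)$. For radiation in $d$ dimensions they deduce $T_{\rm f}\ge c\,t^{-(2d+1)}$, which is $c\,t^{-7}$ for $d=3$. The idealized protocol that they describe reaches only order $t^{-1}$.

In this paper we find the optimal rates.

- Through a finite contact, $T_{\rm f}\ge c/t$ for arbitrary interacting spin baths. The same holds for every unitary process under the work assumption of [10], with no assumption on volume or heat capacity (Theorem 1).
- For harmonic baths, the optimal temperature has exact order $1/t$ (Theorem 2).
- With local control of a whole lattice, the optimal temperature after $n$ steps is asymptotic to $d!\,\Delta/(p\,(2n)^d)$, where $p$ is the vacancy per site of the interacting Gibbs state (Theorem 3). This answers the question of [9] for the resource of time.

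The lower bounds come from running the protocol backwards, a device familiar from the study of dissipation [11]. Most of the work goes into attaining them. For harmonic baths we resum Wick pairings into clusters. For lattices we need a test that distinguishes part of a Gibbs state from the infinite-temperature state with the optimal exponent. Such tests are known for the Gibbs state of an isolated box [12], whereas our boxes remain coupled to their surroundings by noncommuting terms. We expand across many nested cuts and select one with few insertions. This selection idea comes from the area law of Arad, Kitaev, Landau and Vazirani [13], and was applied to Gibbs states in [14]. The test results are then collected by a reversible circuit, as in algorithmic cooling [15], but at the full speed of the light cone.

Section 2 treats finite contacts, Section 3 harmonic baths, and Section 4 local circuits and local Hamiltonian driving. Section 5 lists the questions that remain. We set $\hbar=k_B=1$, write $\tau$ for the normalized trace, and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

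## 2. Cooling through a finite contact

### 2.1. Setting and result

The system $S$ consists of a target qubit and a machine, and has arbitrary finite dimension $N_S$. Let $Q$ be the projector onto the excited state of the target, so that $Q$ has rank $N_S/2$. The bath $E$ starts in a Gibbs state $\rho_E=e^{-\beta H_E}/Z_E$ of finite mean energy. The initial state is $\rho=\rho_S\otimes\rho_E$, where

$$\rho_S\ge e^{-a}\,\mathbb 1/N_S. \tag{1}$$

Some condition of this kind is necessary, since otherwise the machine could already contain a cold qubit. A fixed thermal device, together with any number of maximally mixed qubits, satisfies (1) with a fixed $a$.

After a unitary $U$, the error and the final temperature are

$$\varepsilon=\operatorname{tr}(QU\rho U^\dagger),\qquad T_{\rm f}=\frac{\Delta}{\log((1-\varepsilon)/\varepsilon)}.$$

Thus $T_{\rm f}\sim\Delta/\log(1/\varepsilon)$ as $\varepsilon\to0$. All time-dependent Hamiltonians below are piecewise continuous.

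**Theorem 1.**

(i) *Let $E$ be finite-dimensional. Let $U$ be generated on $[0,t]$ by $H_S(s)+H_E+V(s)$, where $H_S(s)$ is arbitrary and $\|[V(s),H_E]\|\le w$. Then*
$$\log(1/\varepsilon)\le\beta wt+a+\log2 .$$

(ii) *Let $S$ be the target alone and let $E$ be arbitrary. Suppose that the matrix elements of the unitary $U$ between eigenvectors of $\Delta Q+H_E$ vanish whenever the eigenvalues differ by more than $w_{\max}$. Then*
$$\log(1/\varepsilon)\le\beta(w_{\max}+\Delta)+a+\log2 .$$

As an example for (i), take a spin bath $H_E=\sum_Xh_X$ with $\sum_{X\ni x}\|h_X\|\le J_0$ at every site $x$. If $\|V(s)\|\le g$ and $V(s)$ touches at most $k$ bath sites, then $w=2gkJ_0$ is allowed. The bound does not depend on the size, geometry or interaction range of the bath.

*Remark 1.* In the model of [10], a unitary that conserves energy and commutes with translations of a weight acts on $S\otimes E$ as a mixture of unitaries of type (ii). This is seen in the momentum representation of the weight. With $w_{\max}=O(t)$, part (ii) gives $T_{\rm f}\ge c/t$ and matches the idealized protocol of [10]. The counting argument in [10] also admits maps that are not onto. Our proof uses the invertibility of $U$.

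### 2.2. Proof of Theorem 1

Let $D(\sigma\|\rho)=\operatorname{tr}\sigma(\log\sigma-\log\rho)$, and let $h_2$ be the binary entropy. Monotonicity of $D$ under the measurement $\{R,\mathbb 1-R\}$ gives, for every projector $R$,

$$\operatorname{tr}(\sigma R)\,\log\frac1{\operatorname{tr}(\rho R)}\le D(\sigma\|\rho)+h_2(\operatorname{tr}\sigma R). \tag{2}$$

**Lemma 1.** *Let $\sigma=(2Q/N_S)\otimes\rho_E$ and $\mathcal E=\operatorname{tr}\sigma(UH_EU^\dagger-H_E)$. Then $\log(1/\varepsilon)\le\beta\mathcal E+a+\log2$.*

*Proof.* Apply (2) to $\sigma'=U^\dagger\sigma U$ and $R=U^\dagger QU$. Since $\operatorname{tr}\sigma'R=1$, we get $\log(1/\varepsilon)\le D(\sigma'\|\rho)$. The entropy of $\sigma'$ is
$$\log(N_S/2)+\beta\operatorname{tr}\sigma H_E+\log Z_E .$$
By (1),
$$-\operatorname{tr}\sigma'\log\rho\le a+\log N_S+\beta\operatorname{tr}\sigma'H_E+\log Z_E .$$
Subtracting gives the claim. ∎

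The quantity $\mathcal E$ is the heat that the inverse process delivers to the bath.

*Proof of Theorem 1.* For (i), let $U_s$ be the propagator from time $s$ to time $t$. The derivative of $U_sH_EU_s^\dagger$ has norm at most $w$, so $\mathcal E\le wt$.

For (ii), $\sigma$ is a mixture of eigenvectors of $\Delta Q+H_E$. Hence $U^\dagger$ raises its mean total energy by at most $w_{\max}$. The target can release at most $\Delta$, so $\mathcal E\le w_{\max}+\Delta$. ∎

## 3. Harmonic baths

### 3.1. Dyson series and the optimal rate

We now consider the unbounded coupling

$$H(s)=H_S(s)+\sum_l\omega_la_l^\dagger a_l+A(s)\otimes\sum_lg_l(a_l+a_l^\dagger),\qquad\|A(s)\|\le1 .$$

A protocol chooses the machine and the Hermitian operators $H_S(s)$ and $A(s)$. The bath enters through its spectral density $J(\omega)=\sum_lg_l^2\delta(\omega-\omega_l)$, or equivalently through

$$C(s)=\int_0^\infty J(\omega)\bigl[\coth(\beta\omega/2)\cos\omega s-i\sin\omega s\bigr]\,d\omega .$$

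We work in the interaction picture of $H_S(s)+H_E$, which preserves $\|A(s)\|$ and the rank of $Q$.

The Keldysh contour is a forward copy of $[0,t]$ followed by a backward copy. For an unordered pair $\pi$ of contour points, put $C(\pi)=C(s-s')$, where $s$ is the time of the point that comes later on the contour. By Wick's theorem, an operator $O$ on $S$ has final expectation

$$\langle O\rangle=\sum_{m\ge0}\frac1{m!}\int F_O(\pi_1,\dots,\pi_m)\prod_{k=1}^mC(\pi_k)\,d\pi_1\cdots d\pi_m. \tag{3}$$

Here $F_O$ is the $\rho_S$-expectation of a contour-ordered product. The product contains $-iA(s)$ for each forward endpoint, $O$ at the turning point, and $iA(s)$ for each backward endpoint. The $m$-th term is bounded by

$$\|O\|\,(2t^2C(0))^m/m!. \tag{4}$$

See [16, Sections 2, 3 and 5] for this series and its absolute convergence. As usual, (3) defines the dynamics for a continuous spectral density with $C(0)<\infty$.

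**Theorem 2.** *Let $J\ge0$ be a function with $C(0)<\infty$.*

(i) *If $M_J=\sup_\omega\omega J(\omega)<\infty$, then every protocol satisfies*
$$\log(1/\varepsilon)\le2\pi\bigl(\beta M_J+\sqrt{M_J/6}\,\bigr)\,t+a+\log2 .$$

(ii) *If $C\in L^1(\mathbb R)$ and $C\ne0$, then there is $c>0$ such that, for all large $t$, some protocol with a maximally mixed machine of $O(t)$ qubits has $\varepsilon\le e^{-ct}$.*

Both parts apply to $J(\omega)=\alpha\omega^ke^{-\omega/\omega_c}$ with any $\alpha,\omega_c>0$, for the Ohmic bath ($k=1$) and for three-dimensional radiation in dipole coupling ($k=3$). In these cases the Fourier transform of $C$ lies in $H^1(\mathbb R)$, which implies $C\in L^1$.

### 3.2. Proof of Theorem 2(i)

Fix $0<\nu\le2\pi/t$, and consider first the finite bath
$$\omega_l=l\nu,\qquad \omega_lg_l^2=\int_{(l-1)\nu}^{l\nu}\omega J(\omega)\,d\omega\le\nu M_J,\qquad 1\le l\le\nu^{-2}.$$
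On vectors with finitely many quanta, the Dyson series converges in the graph norm of every power of the number operator. We may therefore differentiate $U_sa_lU_s^\dagger$, and we find

$$Ua_lU^\dagger=a_l+ig_l\int_0^te^{i\omega_ls}\,U_sA(s)U_s^\dagger\,ds .$$

Put $y(s)=U_sA(s)U_s^\dagger\sigma^{1/2}$, so that $\|y(s)\|_2\le1$. The heat in Lemma 1 is

$$\mathcal E=\sum_l\omega_lg_l^2\Bigl\|\int_0^te^{i\omega_ls}y(s)\,ds\Bigr\|_2^2+2\operatorname{Re}\,i\int_0^t\Bigl\langle\sum_l\omega_lg_le^{-i\omega_ls}a_l\sigma^{1/2},\,y(s)\Bigr\rangle ds .$$

By Bessel's inequality on $[0,2\pi/\nu]$, the first term is at most $2\pi M_Jt$. In the second term, the left vector has squared norm
$$\sum_l\frac{\omega_l^2g_l^2}{e^{\beta\omega_l}-1}\le M_J\int_0^\infty\frac{\omega\,d\omega}{e^{\beta\omega}-1}=\frac{\pi^2M_J}{6\beta^2},$$
because the integrand is decreasing. Lemma 1 now gives the bound for the finite bath.

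The correlation function $C_\nu$ of this bath satisfies $C_\nu(0)\le C(0)$. It tends to $C$ pointwise as $\nu\to0$, by dominated convergence with majorant $J(\omega)\coth(\beta\omega/2)$. By (3) and (4), the errors converge as well. ∎

### 3.3. Proof of Theorem 2(ii)

Take $n$ maximally mixed qubits with Pauli matrices $X_j,Y_j,Z_j$, and set $H_S=0$. Qubit $j$ is coupled only during the window $I_j=[(j-1)\theta,j\theta)$. We choose $A=\sqrt\lambda X_j$ in the first half of this window and $A=\sqrt\lambda Y_j$ in the second half.

To first order in $\lambda$, formula (3) gives $\langle Z_j\rangle=\lambda\kappa$, where

$$\kappa=-4\int_{\theta/2}^{\theta}\!\int_0^{\theta/2}\operatorname{Im}C(s-s')\,ds'\,ds=-4\bigl(G(\theta)-2G(\theta/2)\bigr),\qquad G(u)=\int_0^u\!\!\int_0^{u'}\operatorname{Im}C .$$

Suppose that $\kappa$ vanished for all $\theta$. Then $G(\theta)/\theta=G(2^{-k}\theta)/(2^{-k}\theta)\to G'(0)=0$, so $\operatorname{Im}C=0$ and $J=0$ almost everywhere. We can therefore fix $\theta$ with $\kappa\neq0$. Replacing $Y_j$ by $-Y_j$ if necessary, we assume $\kappa>0$.

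The bath correlates the qubits. The following lemma controls these correlations uniformly in $n$.

**Lemma 2.** *There is $\lambda_0\in(0,1]$, independent of $n$, such that*
$$\bigl\langle e^{z\sum_jZ_j}\bigr\rangle=(\cosh z)^ne^{nf_n(z,\lambda)},$$
*where $f_n$ is analytic and $|f_n|\le1$ for $|z|<1$, $|\lambda|<\lambda_0$. Moreover, $f_n(z,0)=f_n(0,\lambda)=0$.*

*Proof.* We resum the pairings by connected components, as is done for the inchworm series in [16], but here connectivity is defined by the windows. The final induction is Dobrushin's [17].

For $O=e^{z\sum Z_j}$ the system trace factorizes:
$$F_O=\lambda^m(\cosh z)^n\prod_j\phi_j .$$
The factor $\phi_j$ depends only on the endpoints in $I_j$. It equals $1$ if there are none, and always $|\phi_j|\le e/\cos1\le6$.

For $\mathcal S\subset\{1,\dots,n\}$, let $\Xi(\mathcal S)$ be the series (3) divided by $(\cosh z)^n$, with all endpoints restricted to the windows in $\mathcal S$. Call two pairs adjacent if they meet a common window. Let $w(\gamma)$ be the total contribution of the nonempty connected families of pairs that meet exactly the windows in $\gamma$. Separating the component that meets window $j$, we obtain

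$$\Xi(\mathcal S)=\Xi(\mathcal S\setminus j)+\sum_{j\in\gamma\subset \mathcal S}w(\gamma)\,\Xi(\mathcal S\setminus\gamma). \tag{5}$$

The integral of $|C(\pi)|$ over the pairs meeting a given window is at most $c_1=4\theta\|C\|_{L^1}$. A connected family of $m$ labelled pairs that meets $I_j$ contains a spanning tree, with the window $I_j$ as an additional root. There are $(m+1)^{m-1}\le e^mm!$ such trees. Integrating from the leaves inwards bounds the contribution of each by $(2c_1)^m$. Since $|\gamma|\le2m$,

$$\sum_{\gamma\ni j}2^{|\gamma|}|w(\gamma)|\le\sum_{m\ge1}(288\,e\,c_1|\lambda|)^m\le1\qquad\text{for }|\lambda|\le\lambda_0:=\min\{1,(576\,e\,c_1)^{-1}\}. \tag{6}$$

We claim that $\Xi(\mathcal S)\ne0$ and $|\Xi(\mathcal S)/\Xi(\mathcal S\setminus j)-1|\le1/2$ for all $j\in\mathcal S$. If this holds for smaller sets, then $|\Xi(\mathcal S\setminus\gamma)/\Xi(\mathcal S\setminus j)|\le2^{|\gamma|-1}$. The claim for $\mathcal S$ then follows from (5) and (6).

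Let $nf_n$ be the sum of the principal logarithms of $\Xi(\{1,\dots,j\})/\Xi(\{1,\dots,j-1\})$. Then $f_n$ is analytic and $|f_n|\le\log2$. Every $\Xi(\mathcal S)$ equals $1$ when $\lambda=0$. By unitarity it also equals $1$ when $z=0$ and $\lambda\ge0$, and hence when $z=0$ and $\lambda$ is complex. ∎

*Proof of Theorem 2(ii).* A single pair joining two different windows contributes zero. Since $e^{zZ}/\cosh z=1+Z\tanh z$, it follows that $\partial_\lambda f_n(z,0)=\kappa\tanh z$. Cauchy's estimates give
$$f_n(z,\lambda)=\lambda\kappa\tanh z+O(|z||\lambda|^2)$$
near the origin, uniformly in $n$. Choose $z=-\lambda\kappa$ with $\lambda>0$ small and fixed. Then

$$\mathbb P\Bigl(\sum_jZ_j<0\Bigr)\le\bigl\langle e^{z\sum Z_j}\bigr\rangle=\exp\Bigl(n\bigl[-\tfrac12\lambda^2\kappa^2+O(\lambda^3)\bigr]\Bigr)\le e^{-n\lambda^2\kappa^2/4}.$$

Let $n$ be the largest odd integer with $n\theta\le t-1$. The projector onto $\sum_jZ_j<0$ has rank $N_S/2$, so a unitary on $S$ carries it to $Q$. We apply this unitary in the remaining time, with $A=0$. ∎

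## 4. Cooling by local circuits

### 4.1. Setting and the exact exponent

Each site of $\mathbb Z^d$ carries the space $\mathbb C^q$, $q\ge2$, with a basis labelled by $\mathbb Z_q$. Let $h\ne0$ be a traceless Hermitian operator on $\{0,\dots,r\}^d$, where $r\ge1$. We regard its translate $h_x$ as supported on $x+\{0,\dots,r\}^d$. Let $H_\Lambda$ be the sum of the translates supported in $\Lambda$. The limit

$$p=p(\beta)=\lim\frac1{|\Lambda|}\log\tau(e^{-\beta H_\Lambda})$$

exists and is the same along all van Hove sequences [18, Section 6.2.4]. Since $h$ is traceless, $\log\tau(e^{-\beta H_\Lambda})$ is the relative entropy of the maximally mixed state with respect to the Gibbs state of $H_\Lambda$. Thus $p$ is the vacancy per site, taken relative to infinite temperature. By the variational principle, $p>0$ unless the tracial state is itself an equilibrium state at $\beta$.

Let $B_n=\{x:|x|_1\le n\}$, so that $|B_n|\sim(2n)^d/d!$. We call $\rho=e^{-\beta H}/Z$ an *$n$-admissible* state if it is defined on a finite set containing $B_{n+dr}$ and

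$$H=H_{B_{n+dr}}+H',$$

where $H'$ is any Hermitian operator acting trivially on $B_n$. This covers all larger volumes and all boundary conditions.

A *layer* is a product of unitaries on disjoint nearest-neighbour pairs. No ancillas, measurements or resets are available. With $Q=\mathbb 1-|0\rangle\langle0|$ at the origin, let $\varepsilon_n(\rho)$ be the minimum of $\operatorname{tr}(QU\rho U^\dagger)$ over all products $U$ of $n$ layers.

**Theorem 3.** *For every $d$, $q$, $h$ and $0<\beta<\infty$, uniformly over $n$-admissible states,*
$$\lim_{n\to\infty}\frac{\log(1/\varepsilon_n(\rho))}{|B_n|}=p(\beta).$$

For the Ising chain with unit coupling, for example, $\log(1/\varepsilon_n)\sim2n\log\cosh\beta$. In general the exponent is the same in all coexisting phases, and it inherits the singularities of the free energy.

The proof uses a converse bound, a family of tests on small cubes, and a circuit that collects their outcomes.

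### 4.2. The converse bound

**Lemma 3.** *Let $\rho$ be $n$-admissible, and let $R$ be a projector on $B_n$ with $\tau(R)\ge1/2$. There is a state $\sigma$ with $\operatorname{tr}\sigma R=1$ and $D(\sigma\|\rho)\le(p+o(1))|B_n|$, uniformly in $R$ and $\rho$.*

*Proof.* Write $H=H_{B_n}+W+H_{\rm out}$, where $H_{\rm out}$ acts outside $B_n$ and $\|W\|=O(n^{d-1})$. Removing $W$ changes $\log\rho$ by at most $2\beta\|W\|$ in norm. Let $\sigma$ be the product of $R/\operatorname{tr}R$ with the Gibbs state of $H_{\rm out}$. Then

$$D(\sigma\|\rho)\le-\log\tau(R)+\beta\,\frac{\tau(RH_{B_n})}{\tau(R)}+\log\tau(e^{-\beta H_{B_n}})+2\beta\|W\| .$$

Traceless terms with disjoint supports are orthogonal, so $\tau(H_{B_n}^2)=O(n^d)$. By the Cauchy–Schwarz inequality, the second term is $O(n^{d/2})$. ∎

### 4.3. Tests on cubes

Assume $p>0$, fix $\delta>0$, and set

$$c_0=\frac{\delta^2}{2(r+1)^d\|h\|^2},\qquad\eta=\frac{c_0}{8d},\qquad\ell=\lceil p/\eta\rceil,\qquad p'=p-(\beta+1)\delta .$$

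These constants remain fixed while $L\to\infty$. Let $\Lambda=\Lambda_0$ be a cube of side $L$, and put
$$v=L^d,\qquad M=\lfloor\eta v/\log L\rfloor .$$

For $1\le j\le\ell$, let $\Lambda_j$ be the concentric cube of side $L-2jr$. Put $K_j=H_{\Lambda_j}$ and $Z_j=\operatorname{tr}e^{-\beta K_j}$. Let $W_j$ be the sum of the terms $h_x$ whose support meets both $\Lambda_j$ and its complement; we call it the $j$-th *cut*. These terms are supported in $\Lambda_{j-1}\setminus\Lambda_{j+1}$, so different cuts have no term in common.

Expand each term in tensor products of generalized Pauli unitaries on its support, and absorb the phases. This gives

$$W_j=\sum_\alpha c_\alpha\,u_\alpha\otimes u'_\alpha,\qquad c_\alpha\ge0, \tag{7}$$

with unitaries $u_\alpha$ on $\Lambda_j$ and $u'_\alpha$ on $\Lambda\setminus\Lambda_j$. There are $O(L^{d-1})$ summands, and $\frac\beta2\sum_\alpha c_\alpha\le\mu$ for some $\mu=O(L^{d-1})$.

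We call the $u_\alpha$ *letters*. A *word* on $\Lambda_j$ with $k$ letters is an operator

$$X=e^{-s_0K_j}u_1e^{-s_1K_j}\cdots u_ke^{-s_kK_j},\qquad s_i\ge0,\quad\sum_is_i=\beta/2 .$$

The next lemma says that all short words are small outside one common subspace of low dimension.

**Lemma 4.** *For large $L$ and each $j\le\ell$, there is a projector $P_j$ on $\Lambda_j$ with $\tau(\mathbb 1-P_j)\le(M+1)e^{-c_0v/2}$ such that*
$$\|P_jX\|_2^2\le Z_je^{-p'v}$$
*for every word $X$ with at most $M$ letters.*

*Proof.* Write $K=K_j$, and let $\Pi$ be its spectral projector on $[-\delta v,\infty)$.

The terms of $K$ fall into $(r+1)^d$ classes, each consisting of disjointly supported terms. Convexity of $Y\mapsto\log\tau(e^Y)$ and Hoeffding's lemma give
$$\log\tau(e^{-sK})\le\tfrac12(r+1)^dvs^2\|h\|^2 .$$
Chernoff's bound then yields $\tau(\mathbb 1-\Pi)\le e^{-c_0v}$.

Let $\mathcal V$ be the sum of the ranges of the operators

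$$(\Pi K^{n_1})u_1(\Pi K^{n_2})u_2\cdots(\Pi K^{n_i})u_i(\mathbb 1-\Pi),\qquad0\le i\le M,\quad0\le n_1,\dots,n_i\le v^2,$$

where the $u$'s run over all letters. For large $L$, there are at most $(M+1)L^{4dM}\le(M+1)e^{c_0v/2}$ such operators. Each has rank at most that of $\mathbb 1-\Pi$. Hence the projector $P_j$ onto $\mathcal V^\perp$ satisfies the stated trace bound.

In a word $X$, insert $\mathbb 1=\Pi+(\mathbb 1-\Pi)$ before each exponential, and sort the terms by the leftmost occurrence of $\mathbb 1-\Pi$:

$$\begin{aligned}X={}&\Pi e^{-s_0K}u_1\cdots u_k\Pi e^{-s_kK}\\&+\sum_{i=0}^k\Pi e^{-s_0K}u_1\cdots\Pi e^{-s_{i-1}K}u_i\,(\mathbb 1-\Pi)\,e^{-s_iK}u_{i+1}\cdots u_ke^{-s_kK}.\end{aligned}$$

The first term has norm at most $e^{\beta\delta v/2}$. In the $i$-th summand, replace the first $i$ exponentials by their Taylor polynomials of degree $v^2$. The resulting operator has range in $\mathcal V$, so $P_j$ annihilates it.

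Since $\|K\|\le v\|h\|$, each replacement has error at most $e^{-v^2}$ for large $L$. The total error is therefore at most
$$(M+1)e^{\beta v\|h\|/2}\bigl((1+e^{-v^2})^M-1\bigr)\le1 .$$
Consequently $\|P_jX\|\le2e^{\beta\delta v/2}$, and

$$\|P_jX\|_2^2\le4e^{\beta\delta v}q^{|\Lambda_j|}=\frac{4e^{\beta\delta v}Z_j}{\tau(e^{-\beta K})}\le Z_je^{-p'v}$$

for large $L$, by the definition of $p$. ∎

Let $P$ be the projector on $\Lambda$ onto the intersection of the ranges of $P_1\otimes\mathbb 1,\dots,P_\ell\otimes\mathbb 1$. For large $L$,

$$\tau(\mathbb 1-P)\le\ell(M+1)e^{-c_0v/2}\le e^{-c_0v/3}. \tag{8}$$

Thus the range of $P$ fills almost the whole Hilbert space. Nevertheless, the Gibbs state gives it very little weight, even jointly over many cubes. A superscript $b$ denotes the copy of an object in a translate $b$ of $\Lambda$.

**Lemma 5.** *For $L$ larger than a constant independent of $n$, every $n$-admissible state and every family $F$ of disjoint translates of $\Lambda$ in $B_n$ satisfy*
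$$\operatorname{tr}(\rho P_F)\le\exp\bigl(-(p'-\delta)\,v\,|F|\bigr),\qquad P_F=\prod_{b\in F}P^b .$$

*Proof.* We estimate $\|P_Fe^{-\beta H/2}\|_2=(Z\operatorname{tr}\rho P_F)^{1/2}$.

*Choice of cuts.* Multiply each $W_j^b$ in $H$ by a variable $z_{b,j}$. Then $e^{-\beta H/2}$ becomes an entire function, and its Taylor series converges absolutely at $z=1$. Let $k_{b,j}$ denote the power of $z_{b,j}$ in a monomial. For each $b$, let $j_b$ be the least $j$ with $k_{b,j}\le M$, and put $j_b=\infty$ if there is none. Grouping the monomials by $\mathbf j=(j_b)_{b\in F}$ gives
$$e^{-\beta H/2}=\sum_{\mathbf j}G_{\mathbf j},$$
a sum of $(\ell+1)^{|F|}$ operators.

Fix $\mathbf j$. The powers $k_{b,j}$ with $j>j_b$ are unconstrained, so summing over them restores these cuts to the exponent. Hence $G_{\mathbf j}$ is a part of the Dyson series of $e^{-\beta H/2}$ around

$$H_{\mathbf j}=H-\sum_{b\in F}\ \sum_{j\le\min(j_b,\ell)}W_j^b .$$

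It consists of the terms with more than $M$ insertions of each $W^b_j$ with $j<j_b$, and at most $M$ insertions of $W^b_{j_b}$ when $j_b<\infty$.

*Size of one term.* Let $F'=\{b:j_b<\infty\}$. Then
$$H_{\mathbf j}=\sum_{b\in F'}K^b_{j_b}+H_{\rm rest},$$
where $H_{\rm rest}$ acts outside the cubes $\Lambda^b_{j_b}$. Expand all insertions by (7). The cuts with $j<j_b$ do not touch $\Lambda^b_{j_b}$. Up to a sign and a product of coefficients $c_\alpha$, each Dyson integrand therefore has the form
$$Y=X_{\rm rest}\otimes\bigotimes_{b\in F'}X_b,$$
where $X_b$ is a word on $\Lambda^b_{j_b}$ with at most $M$ letters.

The factor $X_{\rm rest}$ is a product of unitaries and exponentials $e^{-s_iH_{\rm rest}}$ with $\sum s_i=\beta/2$. Hölder's inequality for Schatten norms, with exponents $\beta/s_i$, gives $\|X_{\rm rest}\|_2^2\le\operatorname{tr}e^{-\beta H_{\rm rest}}$. Since $P_F\le\prod_{b\in F'}P^b_{j_b}$, Lemma 4 implies

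$$\|P_FY\|_2^2\le e^{-p'v|F'|}\operatorname{tr}e^{-\beta H_{\mathbf j}}\le e^{-p'v|F'|}\,e^{2\ell\mu|F|}\,Z . \tag{9}$$

The last step uses $\beta\|H-H_{\mathbf j}\|\le2\ell\mu|F|$.

*Total weight.* For given insertion numbers, the time integrals and the coefficients $c_\alpha$ have total weight at most $\prod_{b,j}\mu^{k_{b,j}}/k_{b,j}!$. After summation, a cube $b\in F'$ contributes at most $e^{\ell\mu}$.

For a cube $b\notin F'$, all $\ell$ insertion numbers exceed $M$. We have $e\mu/(M+1)=O(L^{-1}\log L)\le L^{-1/2}$ for large $L$, and hence

$$\sum_{k>M}\frac{\mu^k}{k!}\le e^\mu\Bigl(\frac{e\mu}{M+1}\Bigr)^{M+1}\le e^{\mu-\eta v/2}.$$

Because $\ell\eta\ge p'$, such a cube contributes at most $e^{\ell\mu-p'v/2}$.

Combining these weights with (9) and summing over $\mathbf j$, we obtain

$$\|P_Fe^{-\beta H/2}\|_2\le Z^{1/2}\bigl[(\ell+1)e^{2\ell\mu}e^{-p'v/2}\bigr]^{|F|}.$$

Since $\ell$ is fixed and $\mu=o(v)$, the lemma follows. ∎

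### 4.4. Reversible circuits without clean ancillas

Three circuit lemmas are needed. The first is standard, and we include a proof to make clear that it needs no ancillas.

**Lemma 6.** *Up to a phase, every unitary on $N$ consecutive sites of a lattice path is a product of at most $C_q^N$ nearest-neighbour gates on these sites.*

*Proof.* Givens rotations along a Gray code write a special unitary as a product of at most $q^{2N}$ gates. Each applies an element of $SU(2)$ to two levels of one site, controlled by the values of the other sites.

Every element of $SU(2)$ is a commutator. As in Barrington's construction [19], a gate with $k\ge2$ controls is therefore the commutator of two gates with $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ controls. Each rotation thus costs $O(N^2)$ two-site gates. Swaps make these gates act on neighbours. ∎

A *register* is a list of $k$ sites, with value in $\mathbb Z_q^k$. The next lemma produces a zero register of full length from any two zero registers, without knowing which they are.

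**Lemma 7.** *Let $q^k\ge\binom m2$, and let $x_1,\dots,x_m,y,z$ be disjoint registers. There is a product of $\binom m2$ permutations of basis states, each acting on four registers, with the following property. Whenever at least two of the $x_i$ are initially zero, the final value of $y$ is zero, whatever the initial values of $y$ and $z$.*

*Proof.* Give the pairs $e=\{i,j\}$ distinct labels $z_e\in\mathbb Z_q^k$. Put
$$S_e=\{x_i=x_j=0\},\qquad T_e=\{y=0,\ z=z_e\}.$$
The sets $T_e$ are disjoint. Let $\pi_e$ exchange $(x_i,x_j)$ with $(y,z-z_e)$ if one of these two pairs is $(0,0)$, and do nothing otherwise. This is an involution. Apply the $\pi_e$ in any order.

We claim that the configuration always lies in $T_e$ for some treated pair $e$, or in $S_e$ for some untreated pair $e$. This holds initially. The map $\pi_e$ sends $S_e$ into $T_e$. A configuration outside $S_e$ that lies in an earlier $T_{e'}$ is fixed. Any other configuration outside $S_e$ is either fixed or has $x_i,x_j$ set to zero, with the other $x$'s unchanged. It therefore remains in every $S_{e'}$ that contained it. This proves the claim, and at the end it gives $y=0$. ∎

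**Lemma 8.** *In a connected graph with a root, let $N$ distinct sites lie within distance $R$ of the root. Their contents can be brought within distance $N$ of the root by $R+N$ layers of swaps.*

*Proof.* Order the sites by distance, $d_1\le\dots\le d_N$. Move token $i$ along a shortest path so that after $s$ layers its distance is
$$r_i(s)=\min\{d_i,\ \max\{i,\ R+2i-s\}\}.$$
Then $r_i(0)=d_i$ and $r_i(R+N)\le N$.

When token $i$ moves, it passes from distance $u=R+2i-s$ to $u-1$, where $i<u\le d_i$. At that moment, each token $j<i$ has distance at most $u-2$, and each token $j>i$ has distance at least $u$. So the destination holds no token. Two moving tokens have distances differing by at least two, so their swaps are disjoint. ∎

### 4.5. Proof of Theorem 3

If $U$ has $n$ layers, then $R=U^\dagger QU$ is a projector on $B_n$ with $\tau(R)=1-1/q$. Lemma 3 and (2) give $\log(1/\varepsilon_n)\le(p+o(1))|B_n|$. This proves the theorem if $p=0$.

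Suppose now that $p>0$, and fix $\delta\in(0,1)$ with $p'-\delta>0$. For large $n$, set

$$f=\lceil\log n\rceil,\qquad m=f^d,\qquad k=\lceil2d\log_q(3f^2)\rceil .$$

Let $L$ be the least integer with $L^d\ge3k\max\{1,c_0^{-1}\log q\}$. Then $L\to\infty$ and $L^d=O(\log\log n)$.

Consider nested grids of cubes of side $Lf^j$, which we call level $j$. Each cube of positive level has $m$ children. Let $j_*$ be the largest level with $Lf^{j_*}\le n/f$. Keep those level-$j_*$ cubes that lie in $B_R$, where $R=\lfloor(1-\delta)n\rfloor$. Their number $m_*$ tends to infinity and is at most $(3f^2)^d$. Their level-zero descendants will be called leaves. The number of leaves is $N_0=m_*m^{j_*}$, and

$$N_0v=(1-o(1))\,|B_R|. \tag{10}$$

The circuit has three stages.

1. Choose a register in each leaf. By (8), the range of $\mathbb 1-P$ has dimension at most $q^{v-k}$. In each leaf, apply a unitary that maps this range into the subspace where the register is zero.

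2. For $j=1,\dots,j_*$, treat all level-$j$ cubes in parallel. In each, take the $m$ registers of its children and any $2k$ further sites as $y,z$. Gather them near a corner of the cube by Lemma 8, and apply Lemma 7. The output $y$ becomes the register of the cube.

3. Gather the $m_*$ top registers and $2k$ further sites of $B_R$ near the origin. Apply Lemma 7, and swap one site of the output to the origin.

The choice of $k$ ensures $q^k\ge\max\{m,m_*\}^2$, so Lemma 7 applies at every step.

*Depth.* Write $\operatorname{polylog}$ for a quantity bounded by a fixed power of $\log n$. By Lemma 6, stage 1 has depth $C_q^{L^d}=\operatorname{polylog}$.

Each gathering involves $\operatorname{polylog}$ tokens and leaves them in a box of $\operatorname{polylog}$ volume, which in stage 2 lies inside the cube being treated. Each permutation in Lemma 7 is carried out in that box. We swap its $4k$ sites onto a path and apply Lemma 6, at cost $\operatorname{polylog}+C_q^{4k}=\operatorname{polylog}$.

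Stage 2 therefore has depth
$$\sum_{j\le j_*}(dLf^j+\operatorname{polylog})=o(n),$$
and stage 3 has depth $R+\operatorname{polylog}$. The total is at most $n$ for large $n$.

*Error.* Stages 2 and 3 permute the product basis up to a phase. We may therefore compute the error as if this basis had been measured after stage 1.

Say that a cube *fails* if its register is nonzero when it is produced. By Lemma 7, a failing cube of positive level has at least $m-1$ failing children. If the origin ends in a nonzero state, then at least $m_*-1$ top cubes fail. Hence the number of failing leaves is at least

$$N_1=(m_*-1)(m-1)^{j_*}\ge\Bigl(1-\frac1{m_*}-\frac{j_*}m\Bigr)N_0=(1-o(1))N_0 .$$

Here we used $j_*\le\log n/\log f$ and $m\ge\log n$.

Pulled back through stage 1, the projector onto failure of a leaf $b$ is at most $P^b$. A union bound over sets of $N_1$ leaves, together with Lemma 5, gives

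$$\varepsilon_n\le2^{N_0}\exp\bigl(-(p'-\delta)\,v\,N_1\bigr).$$

Since $v\to\infty$, (10) implies
$$\liminf_{n\to\infty}\frac{\log(1/\varepsilon_n)}{|B_n|}\ge\bigl(p-(\beta+2)\delta\bigr)(1-\delta)^d,$$
uniformly in $\rho$. Letting $\delta\to0$ completes the proof. ∎

### 4.6. Continuous time

Fix $g>0$ and $r'\ge1$. Let $\varepsilon(t)$ be the infimum of the error at time $t$ over all total Hamiltonians $\sum_Xh_X(s)$ with $\operatorname{diam}X\le r'$ and $\|h_X(s)\|\le g$.

**Corollary.** *If $p>0$, there are constants $c,C,C'>0$ such that, for large $t$ and every $\lceil C't\rceil$-admissible initial state,*
$$c\,t^d\le\log(1/\varepsilon(t))\le C\,t^d .$$

*Proof.* Any layer can be carried out in time $\pi/g$, so Theorem 3 gives the first inequality.

For the second we use the Lieb–Robinson bound [20, 21] in the following form. There are constants $C_1,v_1>0$, depending only on $d,g,r'$, such that
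$$\|U^\dagger QU-U_n^\dagger QU_n\|\le C_1e^{v_1t-n},$$
where $U_n$ is generated by the terms inside $B_n$. Take $n=\lceil2v_1t\rceil$, and apply Lemma 3 to $U_n^\dagger QU_n$. The resulting state satisfies $\operatorname{tr}(\sigma U^\dagger QU)=1-o(1)$. Then (2) gives $\log(1/\varepsilon(t))\le(p+o(1))|B_n|$. ∎

## 5. Summary

The rate in the unattainability principle depends on how much of the bath the controller can touch. A finite contact limits the temperature to order $1/t$, and harmonic baths with integrable correlations attain this order. Control of a whole $d$-dimensional lattice gives order $1/t^d$. For local circuits, the leading constant is determined exactly by the equilibrium free energy.

Some questions are not settled here. The constants in the two parts of Theorem 2 do not match, and neither do those in the continuous-time corollary. We have also not shown that a prescribed interacting bath attains the rate $1/t$ through a finite contact. By Lemma 1, this can happen only if the contact can deliver heat to that bath at a positive rate for arbitrarily long times.
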